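# Sensitivity of the FCC-ee to displaced decays of an axion-like particle coupled to photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Displaced decays of an axion-like particle (ALP) produced in $Z\to\gamma a$ at the FCC-ee are studied for an ALP coupled to hypercharge alone. About 3% of the ALPs decay into a photon and a lepton pair, whose tracks reveal the flight path without calorimeter pointing. The signal efficiency and the QED backgrounds are evaluated analytically for a parametrised IDEA detector. The projected reach is $C_{\gamma\gamma}/\Lambda=(0.8\text{–}1.1)\times10^{-3}\ \mathrm{TeV}^{-1}$ for masses of 2–9 GeV. This is a factor 1.8–2.6 in the coupling, or 3–7 in the $Z$ branching ratio, beyond the statistical limit of the existing three-photon analysis. A second search, for decays deep in the calorimeter, would reach about $5\times10^{-4}\ \mathrm{TeV}^{-1}$ at 1.5–2 GeV, provided that the shower depth is measured and neutral kaons are rejected by a factor 100.

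## 1 Introduction

With $6\times10^{12}$ $Z$ bosons, the FCC-ee would be sensitive to very weakly coupled particles in the GeV range. A standard benchmark is an axion-like particle $a$, produced in $Z\to\gamma a$ and decaying into photons.

The reference projection is due to Polesello [1]. It combines a three-photon search, reaching couplings of a few $10^{-3}\ \mathrm{TeV}^{-1}$, with a monophoton search below about 1 GeV. Alimena et al. [2] updated the three-photon search above 5 GeV and extended it to higher collision energies. The monophoton channel is also studied in [3], and photon fusion in [4].

The three-photon search is limited by QED background and makes no use of the ALP lifetime. Contours for a few displaced decays are drawn in [1,5], and background-free contours in [6]. They extend to lower couplings than those found here, but they are event counts which assume that the decays can be recognised. In [1] this step is deferred until the pointing performance of the calorimeter is known.

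The tracker offers another route. CMS used conversions to identify non-pointing photons [7], and double conversions were proposed for ALP searches at the LHC [8]. The closest work is by Wang and Zhang [9], who locate the ALP decay at Belle II from one conversion and the recoil photon, and mention the FCC-ee as a possible application. We adopt their use of the recoil photon. In the very light IDEA tracker, however, conversions alone give little gain. The improvement obtained below comes mainly from the Dalitz decay $a\to\gamma\ell^+\ell^-$, which needs no material, and from a selection which accepts decays inside the beam pipe.

Decays behind the electromagnetic calorimeter are considered as well. This signature is suggested in [1], and is studied for a dark axion portal in [10].

No event simulation is performed. The results follow from leading-order matrix elements and an explicit detector model, whose efficiencies and tails need confirmation by full simulation. No improvement is claimed outside the mass range 1.5–9 GeV.

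Sections 2–4 give the model, the rates and the detector assumptions. Section 5 derives the best reach available to the three-photon analysis, which serves as the benchmark. The two new analyses follow in Sections 6 and 7.

## 2 The model and its parameters

The interactions are those of [6],

$$
\mathcal L\supset e^2C_{\gamma\gamma}\frac a\Lambda F_{\mu\nu}\tilde F^{\mu\nu}+\frac{2e^2}{s_wc_w}C_{\gamma Z}\frac a\Lambda F_{\mu\nu}\tilde Z^{\mu\nu},\qquad C_{\gamma Z}=-s_w^2C_{\gamma\gamma}.
$$

We define

$$
\kappa=\frac{C_{\gamma\gamma}/\Lambda}{10^{-3}\ \mathrm{TeV}^{-1}},\qquad \rho=\frac{m_a^2}{s},\qquad \sqrt s=91.2\ \mathrm{GeV}.
$$

In numerical formulas $m_a$ is in GeV.

The peak cross-section is 2.7 pb for $C_{\gamma\gamma}/\Lambda=1\ \mathrm{TeV}^{-1}$ [1]. Following [2], it is multiplied by $205\ \mathrm{ab}^{-1}$ and by 0.49 to match the total $Z$ yield. The width is $\Gamma=4\pi\alpha^2m_a^3C_{\gamma\gamma}^2/\Lambda^2$, with $\alpha=1/128$ here and $1/137$ in QED processes. The number of ALPs and their mean flight distance are then

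$$
N_a=270\,\kappa^2(1-\rho)^3,\qquad \lambda=\frac{11.73\ \mathrm m}{\kappa^2m_a^4}\,(1-\rho).\tag{1}
$$

For $\kappa\simeq1$ and $m_a=2$–$9$ GeV, a few hundred ALPs are produced, with mean flight distances between a millimetre and a metre. A clean tag with an efficiency of 1% is therefore sufficient.

## 3 Signal and background rates

Let $\Theta$ be the ALP polar angle and $c=\cos\Theta$. Let $\theta^*$ be the decay angle in the ALP rest frame, measured from the flight direction, and set $z=(1+\cos\theta^*)/2$ and $w=z(1-z)$. For $\rho\ll1$, $z$ is the energy fraction of one decay photon. The signal is distributed as

$$
dN=N_a\,\tfrac34(1+c^2)\,\frac{dc}2\,dz .\tag{2}
$$

The decay into a photon and a lepton pair of mass $q$ follows the Kroll–Wada formula [11] with unit form factor,

$$
\frac1{\Gamma_{\gamma\gamma}}\frac{d^2\Gamma}{dq^2\,dy}=\frac{\alpha}{4\pi q^2}\Big(1-\frac{q^2}{m_a^2}\Big)^3\Big(1+y^2+\frac{4m_\ell^2}{q^2}\Big),\qquad y^2<1-\frac{4m_\ell^2}{q^2}.\tag{3}
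$$

For a light pair, $(1\pm y)/2$ are the lepton energy fractions. Up to terms of order $m_\ell^2/m_a^2$, integration gives

$$
R_D=\frac{4\alpha}{3\pi}\sum_{\ell=e,\mu}\Big(\ln\frac{m_a}{m_\ell}-\frac74\Big).\tag{4}
$$

This rises from 2.4% at 2 GeV to 3.3% at 9 GeV. In the ALP frame the pair is emitted isotropically with momentum $p^*=\frac12m_a(1-q^2/m_a^2)$. From (3),

$$
\Big\langle\frac{m_a}{2p^*}\Big\rangle\simeq1+\frac{4\alpha}{9\pi R_D}<1.05 .\tag{5}
$$

For $e^+e^-\to3\gamma$, the spin-averaged matrix element is [12]

$$
\overline{|M|^2}=\frac{32e^6}{s}\,W,\qquad W=\frac{\sum_ix_i^4(1-c_i^4)}{\prod_ix_i^2(1-c_i^2)},
$$

where $x_i=2E_i/\sqrt s$ and $c_i$ is the cosine of the polar angle of photon $i$. For a light photon pair, $(x_1,x_2,x_3)=(z,1-z,1)$ and all $c_i^2=c^2$. The phase space is then $s\,d\rho\,(dc/2)\,dz/(128\pi^3)$. With the flux factor $1/(2s)$, and a factor $3/3!$ for the choice of the pair,

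$$
dN=N_0\,\frac{2(1-w)^2}{w^2}\,\frac{1+c^2}{(1-c^2)^2}\;d\rho\,\frac{dc}2\,dz,\qquad N_0=\frac{4\alpha^3L_{int}}{s}=1.49\times10^7 .\tag{6}
$$

The corrections are of relative order $4\rho/\sin^2\Theta$ for symmetric decays.

We also need the number of $e^+e^-\to\gamma\gamma$ events with $|c|<0.9$,

$$
N_{\gamma\gamma}=\frac{2\pi\alpha^2L_{int}}{s}\,(\ln19-0.9)=6.6\times10^9 .
$$

## 4 Detector model

The calorimeter is the crystal option of [1]. Its face is a cylinder of radius 2 m and length 4 m. With $E$ in GeV, the resolutions are

$$
\frac{\sigma(E)}E=\frac{0.03}{\sqrt E}\oplus0.005,\qquad \sigma(\theta)=\Big(\frac{1.5}{\sqrt E}\oplus0.33\Big)\ \mathrm{mrad}.
$$

The tracker is modelled as thin cylinders in a 2 T field, following [13].

| Element | Radius (mm) | Thickness per layer (% of $X_0$) |
|---|---|---|
| Beam pipe | 10 | 0.68 |
| Inner silicon layers | 13.7, 23.7, 35 | 0.3 |
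| Outer silicon layers | 130, 315 | 0.5–0.7 (assumed) |

The smaller outer thickness is used for the signal and the larger for the background. The drift chamber starts at 350 mm and has cells of at most 14.5 mm. We assign it 0.2% of $X_0$ up to a radius of 1 m. The further assumptions are:

- Tracks are reconstructed for $p_T>0.1$ GeV. A conversion leaves its first hits in the layer following the one where it occurs.
- The impact parameter resolution is $3\ \mu\mathrm m\oplus15\ \mu\mathrm m\,\mathrm{GeV}/(p\sin^{3/2}\theta)$. The transverse size of the luminous region is 6 μm.
- A hard scattering beyond the first measured layer produces a visible kink, and does not fake a displacement.

A photon crossing $t$ radiation lengths converts with probability $7t/9$ [14]. The large rejection needed below depends on two non-Gaussian tails, which are included explicitly.

The first is single Coulomb scattering, $d\sigma/dQ^2=4\pi\alpha^2Z_A(Z_A+1)/Q^4$, where $Z_A$ is the atomic number. For a density $n_A$ of atoms, $X_0^{-1}=4\alpha^3n_AZ_A(Z_A+1)L_r/m_e^2$, with $L_r=4.34$ in silicon. The probability of a transverse kick larger than $Q$ is therefore

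$$
\frac{\chi^2}{Q^2},\qquad \chi^2=\frac{\pi m_e^2}{\alpha L_r}\,t=26\,t\ \mathrm{MeV}^2 .\tag{7}
$$

The dependence on the material is only logarithmic.

The second is the nuclear recoil in a conversion [15]. At high energy and $Q\gg m_e$, the Bethe–Heitler spectrum is $d\sigma/dQ^2=\frac83\alpha^3Z_A^2[\ln(Q^2/m_e^2)+\frac12]/Q^4$. The total cross-section is $\frac{28}9\alpha^3Z_A^2L_r/m_e^2$. The recoil thus exceeds $Q$ with probability

$$
\frac{\chi_R^2}{Q^2},\qquad \chi_R^2=\frac{6m_e^2}{7L_r}\Big(\ln\frac{Q^2}{m_e^2}+\frac32\Big)<0.76\ \mathrm{MeV}^2\quad(Q\le0.3\ \mathrm{GeV}).\tag{8}
$$

For one Cartesian component of the kick, (7) and (8) are halved. Nuclear form factors would reduce both tails and are ignored.

## 5 Three-photon analysis

The criterion of [1] is $\mathcal Z\ge2$, where, without systematic errors,

$$
\mathcal Z^2=2\big[(N_S+N_B)\ln(1+N_S/N_B)-N_S\big].\tag{9}
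$$

This is at most $N_S^2/N_B$. By the Cauchy–Schwarz inequality, every selection then obeys $\mathcal Z^2\le\int n_S^2/n_B$, where $n_S$ and $n_B$ are the event densities in the measured variables. We evaluate this integral for the diphoton mass and the production and decay angles, with unit efficiency. The recoil energy adds negligible information, since it measures the mass no better than 3 GeV in this range.

A Gaussian peak of relative width $\delta$ contributes a factor $1/(4\sqrt\pi\rho\,\delta)$. Equations (2) and (6) give the angular factor

$$
I=\frac9{16}\int_0^1(1+c^2)(1-c^2)^2dc\int_0^1\frac{w^2\,dz}{2(1-w)^2}=\frac6{35}\Big(\frac53-\frac{8\pi}{9\sqrt3}\Big)=0.00933 .
$$

A necessary condition for $\mathcal Z\ge2$ is therefore

$$
N_a^2\ \ge\ \frac{16\sqrt\pi N_0}{I}\,\rho\,\delta=4.54\times10^{10}\,\rho\,\delta .\tag{10}
$$

The opening angle is $2m_a/\sqrt{sw}$, so the resolutions of Section 4 give

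$$
\delta^2=\frac{4.93\times10^{-6}}{w}+1.25\times10^{-5}+\frac{(1.03+4.53\,w)\times10^{-4}}{m_a^2}.
$$

For $m_a>2.4$ GeV the minimum is at $w=1/4$, where $\delta=0.568\%\oplus14.7\ \mathrm{MeV}/m_a$.

At low masses the lifetime also broadens the peak. Let $R$ be the distance to the calorimeter. An ALP decaying at distance $xR$ is reconstructed with mass $m_a(1-x)$, and $x$ has density $P(x)=(R/\lambda)e^{-xR/\lambda}$. The factor $1/(2\sqrt\pi\delta)$ is then replaced by

$$
\int\frac{P(x)^2}{1-x}\,dx\le1.27\,\frac R{2\lambda}\qquad(\lambda<0.6\ \mathrm m),
$$

where the endpoint is removed by the photon separation cut of [1]. The mean of $R$ with the weight of $I$ is 2.2 m, so the effective width is $\delta=\lambda/(5\ \mathrm m)$.

Additional smearing can only lower $\int n_S^2/n_B$, so the larger of the two widths may be used in (10). Solving with (1) gives Table 1.

**Table 1.** Smallest coupling $\kappa_{3\gamma}$ accessible to the three-photon analysis.

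| $m_a$ (GeV) | 1.5 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $\delta$ (%) | 10.8 | 4.2 | 1.07 | 0.68 | 0.64 | 0.62 | 0.61 | 0.60 | 0.59 |
| $N_a$ | 1150 | 950 | 730 | 770 | 930 | 1100 | 1270 | 1440 | 1620 |
| $\kappa_{3\gamma}$ | 2.07 | 1.88 | 1.64 | 1.69 | 1.87 | 2.03 | 2.19 | 2.34 | 2.48 |

These values are consistent with the reach quoted in [1]. The corrections to (6) enter at most through a fourth root and amount to a few per cent. Even if a constrained fit removed the energy terms altogether, leaving $\delta\ge10\ \mathrm{MeV}/m_a$, the bound would not fall below 1.4 at any of these masses.

## 6 Lepton-pair analysis

The final state consists of the recoil photon, a second photon, and a lepton pair from a Dalitz decay or a conversion.

### The displacement variable

Let $(X,Y)$ be transverse coordinates centred on the beam, with $r^2=X^2+Y^2$. For a track of charge $\pm e$, define the canonical angular momentum

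$$
j_\pm=Xp_Y-Yp_X\pm h\,r^2,\qquad h=eB/2=0.3\ \mathrm{GeV/m}.
$$

The Lorentz force gives $d(Xp_Y-Yp_X)=\mp h\,d(r^2)$, so $j_\pm$ is constant along the helix. It is measured as $p_Td\pm h\,d^2$, where $d$ is the signed impact parameter.

The two leptons are created at the same point, so the field terms cancel in $J=j_++j_-$. Thus $J$ is the orbital angular momentum of the parent photon, real or virtual, about the beam axis. Apart from kicks in the material, it vanishes for a prompt photon whatever the conversion radius.

Choose the $X$ axis along the transverse direction of the ALP, which is known from the recoil photon. The component $P_Y$ of the pair momentum is unchanged by the boost from the ALP frame. For a decay at radius $r$,

$$
J=rP_Y=r\,p^*n,\tag{11}
$$

where $n$ is uniform in $[-1,1]$ by isotropy. For conversions $p^*=m_a/2$.

### Selection

For each test mass the following requirements are applied.

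- The event has two photons and an identified $e^+e^-$ or $\mu^+\mu^-$ pair, with total mass within 1.7 GeV of $\sqrt s$. Both tracks have their first hit at the same radius $r_1$. Electrons which have radiated more than half of their energy are rejected.
- The kinematics satisfy $|c|<0.9$, $0.1<z<0.9$ and $|y|<0.9$. For collimated decays this implies $p_T\gtrsim0.1$ GeV for both tracks.
- The pair vertex, or the line of the converted photon, is compatible with a point on the ALP flight line. This point has $J/P_Y>0$ and lies within 1 m of the origin.
- The $\gamma\ell\ell$ mass, computed from that point, is within 2.5% of $m_a$.
- For *inner* pairs, with $r_1=13.7$ mm, we require $|J|>1.75$ GeV mm. Each track must also have $|j|>0.2$ GeV mm and $|d|>40$ μm.
- For *outer* pairs, with $r_1>13.7$ mm, we require $|J|>m_ar_1/30$.

### Signal efficiency

The cut on $c$ keeps 0.857 of the signal, and the cut on $z$ keeps 0.8. The cut on $y$ keeps at least 0.857, both for (3) and for the conversion spectrum $2+y^2$. The product is 0.588. The cut on $z$ favours large $|n|$, so treating it as independent of the displacement cuts underestimates the signal.

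*Inner pairs.* The decay radius is exponentially distributed with mean $\lambda\sin\Theta$. From (11), a threshold $J_t$ is passed with probability

$$
\int_0^1dn\,\exp\Big(-\frac{J_t}{\lambda p^*n\sin\Theta}\Big)=E_2\Big(\frac{J_t}{\lambda p^*\sin\Theta}\Big),
$$

where $E_2$ is the exponential integral.

In a collinear pair, $J$ is shared in proportion to the lepton energies. The field term is at most 0.03 GeV mm inside the beam pipe. If $\xi$ is the smaller energy fraction, the inner cuts therefore amount to $J_t=\max(1.75,\,0.23/\xi)$ GeV mm. The mean of $J_t$ over the accepted range of $y$ is 1.99 GeV mm.

The mean of $1/\sin\Theta$ is 1.30 for Dalitz decays. It is 1.38 for conversions, which are weighted by the path length. Since $E_2$ is convex and decreasing, Jensen's inequality and (5) show that in both cases the mean probability is at least

$$
E_2(u),\qquad u=\frac{5.5\ \mathrm{mm}}{m_a\lambda}.
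$$

The probability of passing and also decaying within a radius $r_0$ is then at least $E_2(u)-P(r>r_0)$. Here $r_0=13.7$ mm for Dalitz decays, and $r_0=10$ mm for conversions in the beam pipe.

*Outer pairs.* From (11), the probability of failing at radius $r$ is at most $\frac{r_1}{15r}\frac{m_a}{2p^*}$. To average over $r$, note that a decreasing density on $r>r_0$ is a mixture of flat densities on intervals $[r_0,r']$. The average of any function therefore lies between the extremes of its running mean over these intervals.

For Dalitz decays, $r_1$ is the first layer beyond $r$. The running mean of $r_1/r$ from 13.7 mm is largest at $r'=62$ mm, where it equals

$$
\frac{23.7\ln(23.7/13.7)+35\ln(35/23.7)+130\ln(62/35)}{62-13.7}=2.09 .
$$

The loss is thus below $2.09\times1.05/15<0.15$, for any lifetime.

For conversions, let $R_i$ and $t_i$ be the radii and thicknesses of the five silicon layers, and let $R_6=350$ mm. The useful thickness is

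$$
t(r)=\sum_{i\le5,\ R_i>r}t_i\,\max\Big(0,\,1-\frac{R_{i+1}}{15\,r}\Big).
$$

Its running mean from 10 mm, for $r'\le315$ mm, is smallest at $r'=29$ mm. There it equals 0.437%, and we use 0.43%.

*Total.* We add the inner and outer contributions and use $P(r>r_0)\le e^{-r_0/\lambda}$. With $\lambda$ in mm, the Dalitz efficiency and the effective converter thickness are at least

$$
\begin{aligned}
\epsilon_D&=E_2(u)-0.15\,e^{-13.7/\lambda}-0.85\,e^{-1000/\lambda},\\
t_c&=\big[0.68\,E_2(u)-0.25\,e^{-10/\lambda}-0.43\,e^{-315/\lambda}\big]\,\%.
\end{aligned}\tag{12}
$$

Either photon can convert, which gives a factor $2\times\frac79\times1.30=2.02$. The signal yield is

$$
N_S=0.588\;\epsilon\,N_a\,\big(R_D\,\epsilon_D+2.02\,t_c\big).\tag{13}
$$

The factor $\epsilon$ is an assumption. It covers reconstruction, the mass and vertex requirements, the difference between $\Gamma_{\gamma\gamma}$ and the total width, and the departure of massive Dalitz pairs from collinearity. The default, $\epsilon=0.9$, corresponds to near-ideal reconstruction, as in the benchmark. We also show $\epsilon=0.45$, which adds the 50% pair efficiency assumed for Belle II in [9].

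### Backgrounds

The mass window has $\Delta\rho=0.1\rho$. Integrating (6) over the acceptance gives

$$
N_{3\gamma}=0.1\,\rho\,N_0\times37.2\times4.74=3.16\times10^4\,m_a^2 .
$$

In this sample $\langle1/\sin\Theta\rangle=1.68$ and $\langle1/\sin^2\Theta\rangle=2.96$.

An azimuthal kick $Q$ at radius $r$ changes $J$ by $rQ$. Bremsstrahlung alone cannot reach the thresholds. For a pair created at $r_c$, the collinear loss of an energy fraction $f<1/2$ changes $J$ by at most $fh(r_1^2-r_c^2)$. This is below $40\ \mathrm{MeV}\times r_1$ in every layer. Three sources remain.

1. **Outer conversions.** The converter totals 2.5% of $X_0$, and we allow 0.7% for undetected scattering. A kick above $m_a/30$ can come from either track or from the nuclear recoil. The projection gives a factor $1/2$, and the sign of $J/P_Y$ another. From (7) and (8),
$$
N_B\simeq N_{3\gamma}\,\frac{14}9\,(0.025)\;\frac{(2\times26\times0.007\times2.96+0.76\times1.68)\ \mathrm{MeV}^2}{4\,(m_a/30)^2}=0.65,
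$$
independently of the mass.

2. **Beam-pipe conversions with a large recoil.** The recoil can deflect both tracks, so no credit is taken for the single-track cuts. It must exceed 175 MeV, which gives
$$
N_B\simeq N_{3\gamma}\,\frac{14}9\,(0.0068)(1.68)\,\frac{0.76}{4\times175^2}=0.0035\,m_a^2 .
$$
This is 0.28 events at 9 GeV.

3. **Inner pairs with two independent kicks.** The cut on $J$ lies six standard deviations from the centre of the Gaussian core, and the single-track cuts at least four, so the Coulomb tail dominates. One track needs a kick $Q_1\simeq128$ MeV and the other $Q_2\gtrsim12$ MeV. For 1% of $X_0$ at the smallest polar angle, $\chi^2=0.60\ \mathrm{MeV}^2$. The probability is $\chi^4/(2Q_1^2Q_2^2)\simeq8\times10^{-8}$.

The third source requires the number of prompt $\gamma\gamma\ell\ell$ events, which we estimate at 9 GeV, where it is largest.

- The process $\gamma\gamma^*\to\gamma\ell\ell$ gives $2\times(2\alpha/3\pi)\times0.1\,N_{\gamma\gamma}=2.0\times10^6$ events in the window.
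- The $4\times10^{11}$ decays $Z\to ee,\mu\mu$ radiate with density $(\alpha/2\pi)[\xi^2+(1-\xi)^2]/[\xi(1-\xi)]$ in $\rho$ and $\xi$. They give $1.9\times10^6$ events.
- A second hard photon is emitted with probability at most about $(2\alpha/\pi)\ln10\,\ln(m_a^2/m_e^2)=0.2$.

Adding $1.3\times10^5$ pairs from the three-photon sample, the total is about $10^6$. We triple it to allow for $t$-channel exchange and interference, obtaining 0.24 background events.

The sum of the three estimates is at most 1.2 events per mass window. They take no credit for nuclear form factors or for the quality of the vertex.

As in [1,2], reducible backgrounds are not calculated. They include wrongly assigned hits and $\tau^+\tau^-\gamma\gamma$ events. The latter pass only if the neutrinos carry almost no energy and two unrelated tracks form a vertex. Both sources can be measured in the mass sidebands.

### Results

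We require $\mathcal Z\ge2$ and at least three signal events. By (9), $N_S=3$ meets both conditions for $N_B\le1.4$. Table 2 gives the solutions of $N_S=3$, with the quantities needed to check (13).

**Table 2.** Reach of the lepton-pair analysis. All columns but the last use $\epsilon=0.9$.

| $m_a$ (GeV) | $\kappa$ | $N_a$ | $\lambda$ (mm) | $R_D$ (%) | $\epsilon_D$ | $t_c$ (%) | $\kappa_{3\gamma}/\kappa$ | $\kappa$ for $\epsilon=0.45$ |
|---|---|---|---|---|---|---|---|---|
| 2 | **1.07** | 309 | 640 | 2.39 | 0.650 | 0.154 | 1.8 | 1.4 |
| 3 | **0.87** | 204 | 191 | 2.64 | 0.807 | 0.327 | 1.9 | 1.2 |
| 4 | **0.84** | 189 | 64.8 | 2.82 | 0.788 | 0.401 | 2.0 | 1.2 |
| 5 | **0.83** | 184 | 27.2 | 2.96 | 0.762 | 0.407 | 2.3 | 1.2 |
| 6 | **0.83** | 184 | 13.1 | 3.07 | 0.729 | 0.415 | 2.4 | 1.3 |
| 7 | **0.85** | 192 | 6.72 | 3.16 | 0.673 | 0.415 | 2.6 | 1.5 |
| 8 | **0.90** | 214 | 3.51 | 3.25 | 0.576 | 0.379 | 2.6 | none |
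| 9 | **1.13** | 335 | 1.39 | 3.32 | 0.362 | 0.246 | 2.2 | none |

The last column also describes the default efficiency with seven background events, for which $N_S=6$ gives $\mathcal Z=2$. An improvement between 2 and 7 GeV thus survives either a halved efficiency or a sixfold larger background.

At large couplings the decays become too prompt. Up to 8 GeV the accessible interval still extends beyond $\kappa_{3\gamma}$. At 9 GeV it ends at $\kappa\simeq1.55$.

Dalitz decays supply more than 70% of the signal. With the same cuts, conversions alone would reach only $\kappa\simeq1.7$ at 4 GeV, the same as the benchmark.

## 7 Late-shower analysis

Below about 2 GeV many ALPs cross the tracker and the crystals, and decay in the fibre calorimeter behind them. The event then has a 45.6 GeV photon opposite an electromagnetic shower of the same energy which starts anomalously deep.

We divide the 2 m calorimeter depth of [1] into 0.2 m of crystals and 1.8 m of fibre calorimeter. The shower must start between 0.5 and 1.3 m into the latter, with no activity before it and with $|c|<0.9$. The result is conditional on two capabilities which have not been demonstrated for IDEA:

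- The calorimeter is hermetic, and signal timing vetoes showers starting in the first 0.5 m of the fibre section.
- A neutral-kaon shower is classified as electromagnetic with probability $p_K\simeq1\%$. A fibre prototype has reached 0.2% for 60 GeV pions [16], but it used the shower starting point, which is not available for this purpose here.

Photon punch-through is negligible under these conditions. Taking $22X_0$ for the crystals and $X_0=2.8$ cm in the fibre section, a photon must cross $40X_0$. The yield is $2N_{\gamma\gamma}\,e^{-280/9}=4\times10^{-4}$.

A more serious background is the radiative return $e^+e^-\to\gamma\phi$ with $\phi\to K_SK_L$, which has the kinematics of the signal. In the narrow-width approximation, with the parameters of [14], the number of events is

$$
2N_{\gamma\gamma}\,\frac{3\Gamma(\phi\to ee)}{\alpha\,m_\phi}\,\mathrm{BR}(\phi\to K_SK_L)=2.3\times10^6 .
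$$

The $K_S$ has a mean flight distance of 1.23 m and must travel at least 2.7 m, which has probability 0.11. We assume kaon interaction lengths of 0.30 m in the crystals and 0.35 m in the fibre section. Both kaons then escape interaction with probability 0.015. Finally, the $K_S$ decays into $\pi^0\pi^0$ before interacting with probability $0.31\times0.35/(0.35+1.23)=0.07$. Hence

$$
N_B\simeq3.8\times10^3\;p_K\,(p_K+0.07).\tag{14}
$$

A depth requirement alone therefore leaves thousands of events. For $p_K=1\%$ about three remain, and (9) requires $N_S=4.2$.

The mean distance to the start of the fiducial region is 3.02 m. By convexity of the exponential,

$$
N_S\ge0.857\;\epsilon\,N_a\,e^{-3.02\,\mathrm m/\lambda}\big(1-e^{-0.8\,\mathrm m/\lambda}\big).\tag{15}
$$

With $\epsilon=0.9$, the accessible intervals are $0.55<\kappa<1.9$ at 1.5 GeV and $0.49<\kappa<0.85$ at 2 GeV. Both lower edges are a factor 3.8 below Table 1. For $p_K=3\%$ the reach at 1.5 GeV becomes $\kappa=0.67$, and the sensitivity at 2 GeV is lost.

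The monophoton search fades out in this range. By (1), at most $259/m_a^4$ ALPs travel beyond 4.5 m, whatever the coupling.

## 8 Combined reach and Conclusions

The lifetime of a GeV-scale ALP can be exploited at the FCC-ee without calorimeter pointing. Dalitz decays and conversions provide a lepton pair in a few per cent of the events. The angular momentum of the pair about the beam axis separates these events from prompt photons, with an estimated QED background of about one event.

In the detector model of Section 4, the lepton-pair analysis reaches

$$
C_{\gamma\gamma}/\Lambda\simeq(0.8\text{–}0.9)\times10^{-3}\ \mathrm{TeV}^{-1},\qquad 3\ \mathrm{GeV}\le m_a\le8\ \mathrm{GeV},
$$

and $1.1\times10^{-3}\ \mathrm{TeV}^{-1}$ at 2 and 9 GeV. The best value corresponds to $\mathrm{BR}(Z\to\gamma a)\simeq3\times10^{-11}$. In the convention of [2] it is $g_{a\gamma\gamma}=4e^2C_{\gamma\gamma}/\Lambda\simeq3.3\times10^{-7}\ \mathrm{GeV}^{-1}$, against the few $10^{-6}\ \mathrm{GeV}^{-1}$ reported there. Between 4 and 8 GeV, the three-photon analysis of [1] would need at least 16 to 45 times the planned luminosity to match it.

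Under the additional conditions of Section 7, late showers extend the reach to about $5\times10^{-4}\ \mathrm{TeV}^{-1}$ at 1.5–2 GeV. The quantities which full simulation must now establish are the efficiency and misreconstruction rate for collimated electron pairs, and the depth measurement and kaon rejection of the fibre calorimeter.
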